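# The Cartan–Helgason theorem for simple modules of the classical supersymmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** There are four infinite families of supersymmetric pairs of $\mathfrak{gl}$ and $\mathfrak{osp}$ that preserve an invariant form and admit an Iwasawa decomposition. For each family we determine all simple submodules of $\mathbb C[G/K]$, with no typicality or genericity assumption. This proves a conjecture of Zhu and gives the correct replacement for a conjecture of Sherman, which turns out to be false.

## 1. Introduction and results

We work over $\mathbb C$. Let $(\mathfrak g,\mathfrak k)$ be a supersymmetric pair with an Iwasawa decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$. These pairs are listed in [Sh1]. A finite-dimensional simple $\mathfrak g$-module is *spherical* if it has a nonzero $\mathfrak k$-invariant functional. For Lie algebras, the Cartan–Helgason theorem lists the spherical modules and is the starting point of harmonic analysis on $G/K$. The corresponding problem for superalgebras is Question C of [Sh2].

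The best previous results are the following.

- Alldridge and Schmittner [AS] proved that the classical conditions suffice when the highest weight is "high enough".
- Sherman [Sh2] determined the highest weights of the finite-dimensional *highest weight* modules with an invariant functional. These modules need not be simple. Simplicity was known on a Zariski open set of weights [Sh3, §3], and he conjectured a general criterion.
- Superspheres were treated in [C], and the spherically typical modules of $(\mathfrak{gl},\mathfrak{osp})$ in [SV5].
- For $(\mathfrak{gl}(2p|2q),\mathfrak{gl}(p|q)\oplus\mathfrak{gl}(p|q))$, Zhu [Z] conjectured that all simple modules indexed by hook partitions are spherical, and proved this for $p=q=1$. Sahi and Zhu [SZ] later obtained the intended application without the conjecture.

### 1.1. The three Grassmannian families

Let $V=V_1\oplus V_2$ be a superspace and put $d_i=\operatorname{sdim}V_i$. Let $\sigma$ act by $1$ on $V_1$ and by $-1$ on $V_2$. We consider three cases.

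- **(A)** $G=GL(V)$, with $\dim V_1=(r|s)$ and $\dim V_2=(r'|s')$.
- **(B)** $G=OSp(V)$, with $V_1\perp V_2$, $\dim V_1=(r|2s)$ and $\dim V_2=(r'|2s')$.
- **(C)** $G=SOSp(V)$, with $V_1,V_2$ Lagrangian of dimension $(m|r)$. Put $s=\lfloor m/2\rfloor$.

The centralizer $K$ of $\sigma$ is $GL(V_1)\times GL(V_2)$, $OSp(V_1)\times OSp(V_2)$ or $GL(V_1)$ respectively. In (A) and (B) we assume $r\le r'$ and $s\le s'$. Up to exchanging $V_1$ and $V_2$, this is exactly the condition for an Iwasawa decomposition [Sh1].

Let $E$ be $V\otimes V^*$, $S^2V$ or $\Lambda^2V$ in the three cases. Then $X=G/K$ is the orbit of $\sigma\in E^*$. In terms of Schur functors,
$$S^nE=\bigoplus_{|\alpha|=n}E_\alpha,\qquad E_\alpha=S_\alpha V\otimes S_\alpha V^*,\quad S_{2\alpha}V,\quad S_{(2\alpha)'}V .$$

Write $V=W\oplus V^0\oplus\sigma W$, where $V^0$ is $\sigma$-stable and $\dim W$ is $(r|s)$, $(r|2s)$ or $(2s|r)$. In (B) and (C), take $W$ isotropic and $V^0=(W\oplus\sigma W)^\perp$. Let $H$ act on the three summands by $1,0,-1$. We may assume $H\in\mathfrak a$.

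Let $E_\alpha^+\subset E_\alpha$ be the subspace of $H$-weight $2|\alpha|$. It is nonzero exactly when $\alpha$ is a *hook partition*, meaning $\alpha_{r+1}\le s$. The nonzero $E_\alpha^+$ are pairwise nonisomorphic simple $\mathfrak g^H$-modules. For a hook partition $\alpha$, define:

- $\Delta_\alpha=U(\mathfrak g)E_\alpha^+\subset E_\alpha$;
- $L_\alpha=\Delta_\alpha/\operatorname{rad}\Delta_\alpha$, its unique simple quotient;
- $M_\alpha\subset\mathbb C[X]$, the $G$-submodule generated by the image of $E_\alpha^+$.

Evaluation at $\sigma$ is a $K$-invariant functional $\eta$ on $S(E)$. It is nonzero on $E_\alpha^+$, because $\sigma$ restricts to a nondegenerate pairing on $E^+_{(1)}$, which has an open orbit under the centralizer of $H$. The module $\Delta_\alpha$ is a highest weight module for a Borel subalgebra complementary to $\mathfrak k$. So $\eta$ spans its $\mathfrak k$-invariant functionals, and
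$$L_\alpha\text{ is spherical}\iff\eta(\operatorname{rad}\Delta_\alpha)=0.\tag{1}$$

Our criterion uses the following parameters.

| | $\ell$ | $h$ | walls $u_1,\ u_2$ |
|---|---|---|---|
| (A) | 1 | $(d_1+d_2+1)/2$ | $(d_2-d_1)/2,\ (d_1-d_2)/2$ |
| (B) | 2 | $(d_1+d_2)/2$ | $(d_2-d_1)/2,\ (d_1-d_2)/2$ |
| (C) | 2 | $1-d_1$ | $1,\ 0$ |

Given a partition $\alpha$, place *beads* at the sites $x_i=h+\ell\alpha_i-i$ of $h+\mathbb Z$, for $i\ge1$. The remaining sites are tiled by the *rods*
$$R_j=\{y_j,\dots,y_j+\ell-1\},\qquad y_j=h+\ell(j-1)-\alpha'_j\quad(j\ge1).$$
A *chain* is a class of the equivalence relation on rods generated by $R\cap(-R')\ne\emptyset$. A chain is either symmetric under negation, or its rods have centres $\pm(c,-(c+1),c+2,\dots)$ with $c>0$. Chains are finite, and if $\ell=1$ a nonsymmetric chain is a single rod.

A nonsymmetric chain is *high* if its outermost rod has negative centre.

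**Definition.** A partition is *good* if for each of its high chains there is a wall $u\in\{u_1,u_2\}$ such that the chain has an odd number of rods with $|\text{centre}|>|u|$.

**Theorem 1.** *In cases (A), (B) and (C), the following are equivalent for a hook partition $\alpha$.*

1. *$L_\alpha$ is spherical.*
2. *$\alpha$ is good.*
3. *The Jacobi symmetric function $\mathcal J_\alpha$, defined in (3) below, has no pole at $t=0$.*

*Moreover, the simple $G$-submodules of $\mathbb C[G/K]$ are exactly the $M_\alpha$ with $\alpha$ a good hook partition, and they are pairwise nonisomorphic.*

For good $\alpha$ we have $M_\alpha\cong L_\alpha$. The only exception is (B) with $r=r'$, where $M_\alpha$ may be the sum of $L_\alpha$ and its conjugate under a reflection.

In (A) and (C), the group $K$ is connected and has the same rank as $G$. Every spherical $\mathfrak g$-module therefore has its weights in the root lattice and embeds in $\mathbb C[G/K]$. So the theorem lists all spherical $\mathfrak g$-modules in these cases.

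*Example.* Take $(\mathfrak{osp}(4|2),\mathfrak{gl}(2|1))$ and $\alpha=(2,1,1)$. The rods are $\{-3,-2\},\{1,2\},\{4,5\},\dots$. The first two form a high chain, and both lie beyond both walls. So $L_\alpha$ is not spherical.

### 1.2. The pair $(\mathfrak{gl}(m|2n),\mathfrak{osp}(m|2n))$

Let $m,n\ge1$. Let $L(\lambda)$ be the finite-dimensional simple module with highest weight $\lambda=(\lambda_1,\dots,\lambda_m\,|\,\mu_1,\dots,\mu_{2n})$ for the standard Borel subalgebra. Put
$$A=\{\lambda_i-i+1\},\qquad B=\{j-m-\mu_j\}.$$

**Theorem 2.** *$L(\lambda)$ is spherical if and only if both of the following hold.*

1. *$\lambda_i-\lambda_{i+1}$ is even for all $i$, and $\mu_{2j-1}=\mu_{2j}$ for all $j$.*
2. *There is no $q\in A\cap B$ and integer $k\ge1$ with $q-1,\dots,q-2k+1\in B\setminus A$ and $q-2k\notin A\cup B$.*

### 1.3. Consequences

**Corollary 3.** *In case (A) with $|d_1-d_2|\le1$, every $L_\alpha$ is spherical. In particular, Zhu's conjecture [Z, Conjecture 1] holds for all $p,q$.*

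*Proof.* A high chain is a single rod at a nonzero site. Every nonzero site lies beyond the walls. ∎

**Corollary 4.** *Conjecture 1.2 of [Sh2] is false.*

*Proof.* The conjecture concerns a "fully reflectable" weight $\lambda$. Put $m(\beta)=-\frac12\operatorname{sdim}\mathfrak g_\beta-\operatorname{sdim}\mathfrak g_{2\beta}$. The conjecture predicts simplicity unless, for some base, a nonisotropic simple restricted root $\beta$ has $m(\beta)\in\mathbb Z_{\ge0}$ and $\lambda(h_\beta)/2\in\{m(\beta)+1,\dots,2m(\beta)\}$.

Take $(\mathfrak{gl}(4|4),\mathfrak{gl}(2)\oplus\mathfrak{gl}(2|4))$ and $\alpha=(1)$. The restricted root system is $BC_2$ and has no singular roots. So all bases are conjugate, and $\lambda=2e_1$ is fully reflectable. Since $m(e_1-e_2)=-1$ and $\lambda(h_{e_2})=0$, the conjecture predicts that $M_\alpha$ is simple. But there is a high rod at $-\frac12$, and the walls are $\pm2$. (Indeed $M_\alpha\cong\mathfrak{sl}(4|4)$.) ∎

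**Scope.** We do not treat the exceptional pairs, or pairs without an Iwasawa decomposition. In (B) the classification is for the full fixed group $K$, so it omits functionals that are invariant only under its identity component.

**Method.** We deform the superdimensions of $V_1$ and $V_2$. Sections 2 and 3 analyse the Jacobi functions along this deformation, and Section 4 deduces necessity. The main step is Section 5, which shows that regularity of $\mathcal J_\alpha$ forces sphericity. Section 6 proves Theorem 2 using translation functors.

Jacobi symmetric functions were introduced in [SV3]. The functions $\varepsilon_C$ of Section 3 are inspired by the dual numbers in [SV4].

## 2. Chains

Replacing a chain by its negative leaves the rods disjoint, so it produces the diagram of another partition. We call this *reflecting* the chain. Different chains can be reflected independently.

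The *tip* of a nonsymmetric chain is the largest absolute value $q>0$ of its sites. Exactly one of $\pm q$ carries a bead, and the chain is high exactly when $q$ does.

Label the box $(i,j)$ by $u(i,j)=h+\ell(j-\frac12)-i$. A *wall box* is a box whose label is $u_1$ or $u_2$.

**Lemma 5.**

(a) *Reflecting a high chain of $\alpha$ gives a partition $\mu\subsetneq\alpha$. For each label $u$, the shape $\alpha/\mu$ has one box with label $u$ if the chain has an odd number of rods with $|\text{centre}|>|u|$, and none otherwise. Thus $\alpha$ is good exactly when every such reflection removes a wall box.*

(b) *The number of boxes $(i,j)\in\alpha$ with $x_i+y_j=0$ equals the number of high chains.*

(c) *We have $\sum_i\big(x_i(\nu)^{2k}-x_i(\alpha)^{2k}\big)=0$ for all $k$ if and only if $\nu$ is obtained from $\alpha$ by reflecting chains.*

*Proof.* (a) Adding the box $(i,j)$ moves the centre of $R_j$ from $u(i,j)+\frac12$ to $u(i,j)-\frac12$. So, up to a constant depending only on $u$, the number of boxes with label $u$ is the number of centres to the left of $u$.

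Reflecting the chain decreases this number by
$$\#\{\text{its centres}<-|u|\}-\#\{\text{its centres}>|u|\}.$$
The signs of the centres alternate, and the outermost one is negative. Hence the difference is $1$ or $0$, as stated. Since it is never negative, the $j$-th rod of $\mu$ lies weakly to the right of the $j$-th rod of $\alpha$. Thus $\mu\subset\alpha$.

(b) We have $(i,j)\in\alpha$ exactly when $y_j<x_i$. So these boxes correspond to the beads $q>0$ such that $-q$ is the left end of a rod. These beads are the tips of the high chains.

(c) The condition says that, for each $p\ge0$, the two diagrams have equally many rod sites in $\{p,-p\}$. This holds after reflecting chains.

Conversely, these numbers determine the multiset of absolute values of the centres. For $\ell=1$ this is clear. For $\ell=2$ it follows by downward induction from large $p$, where the diagrams agree. The multiset determines the chains up to sign, because for $\ell=2$ centres with absolute values $c$ and $c+1$ must have opposite signs. ∎

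## 3. Jacobi functions at resonant parameters

Put $\mathcal O=\mathbb C[[t]]$ and $\mathbb F=\mathbb C((t))$, with valuation $v$. Let $\Lambda=\mathbb C[p_1,p_2,\dots]$ be the ring of symmetric functions. Define a homomorphism $\rho:\Lambda\to\mathbb C[X]^K$ by
$$\rho(p_k)(Y)=\pm\operatorname{str}\Big(\tfrac14(1+\sigma)(1-Y)\Big)^k,\qquad Y\in X,\tag{2}$$
with the minus sign only in case (C).

For a large integer $t$, the constructions of §1.1 give an ordinary symmetric space $X_t$ as follows. In (A) and (B), take $V_1,V_2$ purely even, of dimensions $d_1+t$ and $d_2+3t$. In (C), take them purely odd, of dimension $2t-d_1$. In all cases $h$ is replaced by $h+2t$. On $X_t$, formula (2) gives the power sums of the variables $\sin^2\phi_i$, where the $\phi_i$ are the principal angles.

Let $\Lambda^*$ be the $\mathcal O$-algebra of functions on partitions generated by
$$q_k(\nu)=\sum_i\big[(x_i(\nu)+2t)^{2k}-(x_i(\emptyset)+2t)^{2k}\big],\qquad k\ge1.$$
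Let $I_\mu=I_\mu(\,\cdot\,;1/\ell;(h+2t)/\ell)$ be Okounkov's interpolation polynomials. By [OO, §2A] they form an $\mathcal O$-basis of $\Lambda^*$, and
$$I_\mu(\nu)=0\ \text{ unless }\mu\subset\nu,\qquad I_\alpha(\alpha)\in\mathbb C^\times\prod_{(i,j)\in\alpha}(x_i+y_j+4t).$$
By Lemma 5(b), $v(I_\alpha(\alpha))$ is the number of high chains of $\alpha$. Put
$$N_\mu=\prod_{\square\in\mu}\big(u(\square)-u_1+c_1t\big)\big(u(\square)-u_2+c_2t\big),$$
where $(c_1,c_2)=(1,3)$ in (A) and (B), and $(c_1,c_2)=(2,2)$ in (C).

The spherical functions of $X_t$ are the $BC$ Jacobi polynomials with $\theta=1/\ell$. Their parameters $(a,b)$ are $(\delta,0)$, $(\frac{\delta-1}2,-\frac12)$ and $(0,0)$ in the three cases, where $\delta=\dim V_2-\dim V_1$. We use the binomial formula [OO, Proposition 2.3 and Remark 2.5] in the following form. Let $P_\mu\in\Lambda$ be the Jack function with $\theta=1/\ell$, multiplied by a suitable nonzero constant independent of $t$. Define
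$$\mathcal J_\alpha=\sum_{\mu\subset\alpha}\frac{I_\mu(\alpha)}{I_\alpha(\alpha)}\,\frac{N_\alpha}{N_\mu}\,P_\mu\ \in\ \Lambda\otimes\mathbb C(t).\tag{3}$$
Then for large integers $t$, the function $\rho(\mathcal J_\alpha)$ is a spherical function of the module $L_\alpha$ on $X_t$.

**Proposition 6.** *If $\alpha$ is good, then $\mathcal J_\alpha$ has no pole at $t=0$.*

*Proof.* Let $\mathcal C$ be the set of high chains of $\alpha$. For $\mathcal D\subset\mathcal C$, let $\alpha_{\mathcal D}$ be obtained by reflecting the chains in $\mathcal C\setminus\mathcal D$. A reflection replaces some beads by their negatives, independently of the other chains. Hence
$$q_k(\alpha_{\mathcal D})=q_k(\alpha_\emptyset)+t\sum_{C\in\mathcal D}b_{C,k},\qquad b_{C,k}\in\mathcal O.$$

Fix $\mu\subset\alpha$. Since $I_\mu$ is a polynomial in the $q_k$ over $\mathcal O$, we can write
$$I_\mu(\alpha_{\mathcal D})=\sum_{\mathcal R\subset\mathcal D}t^{|\mathcal R|}f_{\mathcal R},$$
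with $f_{\mathcal R}\in\mathcal O$ independent of $\mathcal D$.

Let $w$ be the number of wall boxes in $\alpha/\mu$. Suppose $|\mathcal D|<|\mathcal C|-w$. By Lemma 5(a), $\alpha_{\mathcal D}$ has fewer wall boxes than $\mu$, so $I_\mu(\alpha_{\mathcal D})=0$. By induction on $|\mathcal R|$, we get $f_{\mathcal R}=0$ whenever $|\mathcal R|<|\mathcal C|-w$.

Therefore $v(I_\mu(\alpha))\ge|\mathcal C|-w$. Also $v(N_\alpha/N_\mu)\ge w$ and $v(I_\alpha(\alpha))=|\mathcal C|$. So every coefficient in (3) lies in $\mathcal O$. ∎

For $g\in\Lambda^*$, write $gI_\kappa=\sum_{\nu\supset\kappa}g^\nu_\kappa I_\nu$, and define an operator on $\Lambda\otimes\mathcal O$ by
$$D_gP_\nu=\sum_{\kappa\subset\nu}g_\kappa^\nu\,\frac{N_\nu}{N_\kappa}\,P_\kappa.\tag{4}$$
Substituting in (3) gives $D_g\mathcal J_\alpha=g(\alpha)\mathcal J_\alpha$. Let $\bar D_g$ be the reduction of $D_g$ modulo $t$.

**Proposition 7.** *Let $\Psi=\sum_{|\nu|\le n}a_\nu P_\nu\in\Lambda$ be a joint eigenvector of the $\bar D_g$. If $|\alpha|=n$ and $a_\alpha\ne0$, then $\alpha$ is good.*

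*Proof.* Comparing coefficients of $P_\alpha$ shows that the eigenvalue of $\bar D_g$ is $g(\alpha)|_{t=0}$.

Let $\Lambda_n^*$ be the algebra of restrictions of elements of $\Lambda^*$ to partitions of size at most $n$. The $I_\nu$ with $|\nu|\le n$ form a basis of it. Let $\mathcal P$ be the set of those partitions of size at most $n$ that contain every wall box of $\alpha$. By triangularity, the ideal $\mathcal I\subset\Lambda_n^*$ of functions supported on $\mathcal P$ has basis $\{I_\nu:\nu\in\mathcal P\}$.

For $\nu\in\mathcal P$ we have $N_\nu/N_\alpha\in\mathcal O$. So we can define an $\mathcal O$-linear map $\omega:\mathcal I\to\mathcal O/t\mathcal O$ by $\omega(I_\nu)=a_\nu N_\nu/N_\alpha$. By (4), the eigenvector equation gives
$$\omega(gf)=g(\alpha)\,\omega(f)\qquad(g\in\Lambda_n^*,\ f\in\mathcal I).\tag{5}$$

We now construct some elements of $\Lambda_n^*$. This algebra is finite over the complete ring $\mathcal O$, so it is a product of local rings. By Lemma 5(c), it contains the indicator function $\chi$ of the partitions obtained from $\alpha$ by reflecting chains.

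Let $C\in\mathcal C$ be a high chain with tip $q$. Put $f(x)=\prod_{p\ne q}\big(x^2-(p+2t)^2\big)$, where $p$ runs over the sites in a large symmetric interval. Then $v(f(q+2t))=1$, the only nonunit factor being the one with $p=-q$. Multiplying $\sum_{i\le n}f(x_i(\nu)+2t)$ by a unit, we obtain $\varepsilon_C\in\Lambda_n^*$ such that
$$\varepsilon_C(\nu)=t\ \text{ if $q$ is a bead of $\nu$},\qquad\varepsilon_C(\nu)=0\ \text{ otherwise}.$$

For $\mathcal D\subset\mathcal C$, put $\varepsilon_{\mathcal D}=\chi\prod_{C\in\mathcal D}\varepsilon_C$. In any partition in its support, all chains of $\mathcal D$ are high. By Lemma 5(a), such a partition contains $\alpha_{\mathcal D}$. In particular $\varepsilon_{\mathcal C}$ is supported at $\alpha$ alone, with value $t^{|\mathcal C|}$. It is therefore a unit multiple of $I_\alpha$, and $\omega(\varepsilon_{\mathcal C})\ne0$.

Suppose that reflecting some $C\in\mathcal C$ removes no wall box. Then $\varepsilon_{\mathcal C\setminus\{C\}}\in\mathcal I$, and (5) gives
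$$\omega(\varepsilon_{\mathcal C})=t\,\omega(\varepsilon_{\mathcal C\setminus\{C\}})=0,$$
a contradiction. ∎

## 4. Every simple submodule is good

**Lemma 8.**

(a) *The functions $\rho(P_\mu)$, for hook partitions $\mu$, form a basis of $\mathbb C[X]^K$.*

(b) *For a hook partition $\mu$, the component of $\rho(P_\mu)$ of $H$-weight $2|\mu|$ is a nonzero element of $E_\mu^+$, and there are no higher weights.*

(c) *For each $g\in\Lambda^*$ there is $z_g\in U(\mathfrak g)^G$ with $z_g\circ\rho=\rho\circ\bar D_g$.*

*Proof.* (a) The Iwasawa condition gives $\mathfrak g=\mathfrak k+\mathfrak a+\operatorname{Ad}(a)\mathfrak k$ for generic $a\in\exp\mathfrak a$. So a $K$-invariant function $f$ is determined by its restriction to $\exp\mathfrak a$. By the classical theory of $G_0/K_0$, this restriction is a polynomial in
$$z_i=\sin^2\phi_i\quad(i\le r),\qquad w_j=\sin^2\psi_j\quad(j\le s),$$
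symmetric in each set of variables. Formula (2) restricts to $\sum z_i^k-\ell\sum w_j^k$.

The radial part of the Casimir operator is
$$\Delta_{\mathfrak a}+\sum_{\beta>0}\operatorname{sdim}(\mathfrak g_\beta)\coth(\beta)\,\partial_\beta,$$
and the form on $\mathfrak a$ is proportional to $\sum\phi_i^2-\ell\sum\psi_j^2$. The root vanishing on $\phi_i=\psi_j$ has multiplicity $(0|2)$. The Casimir operator sends $f$ to a regular function, so $(\ell\,\partial_{z_i}+\partial_{w_j})f=0$ on $z_i=w_j$.

By [SV1, Theorem 2], the polynomials with these properties are generated by the sums $\sum z_i^k-\ell\sum w_j^k$. By [SV2], the super Jack polynomials, which are the images of the $P_\mu$ for hook $\mu$, form a basis of this algebra.

(b) The component of (2) of weight $2k$ is $\pm(-\frac14)^k\operatorname{str}(Z^k)$, where $Z\in\operatorname{End}W$ is the block of $Y$ of weight $2$ composed with $\sigma$. Substituting these traces in $P_\mu$ gives an element of $E_\mu^+$. This is the description of Schur and zonal functions by the spherical functions of $(S_n\times S_n,S_n)$ and $(S_{2n},S_2\wr S_n)$ [Mac, I.7 and VII.2]. It is an identity in the group algebra, so it holds for superspaces; in (C) we apply it to the parity shift of $W$. The element is nonzero, because on diagonal $Z$ it is a super Jack polynomial.

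(c) Let $\Gamma_k\in U(\mathfrak g)^G$ be the Gelfand invariant of degree $2k$. Applying $\Gamma_k$ to a product of supertraces of words in $\sigma$ and $Y$ gives a linear combination of such products, with coefficients independent of $V$. Using $\sigma^2=Y^2=1$, these become polynomials in the $\rho(p_j)$ and the superdimensions. So a single operator on $\Lambda[t]$ describes $\Gamma_k$ on $X$ at $t=0$, and on $X_t$ at large integers $t$.

On $X_t$, the functions $\rho(\mathcal J_\alpha)$ are eigenfunctions of $\Gamma_k$. By the Perelomov–Popov formulas, the eigenvalue $g_k(\alpha)$ is a nonzero constant times $q_k(\alpha)$, plus a polynomial in $t,q_1,\dots,q_{k-1}$. Hence the operator is $D_{g_k}$. The $g_k$ generate $\Lambda^*$. ∎

**Lemma 9.** *Every simple $G$-submodule $L$ of $\mathbb C[X]$ is self-dual.*

*Proof.* Every simple $OSp(V)$-module is self-dual. Indeed, by the highest weight classification [ES, §2] it is determined by its restriction to $O\times Sp$, all of whose modules are self-dual. This settles (B).

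In (A) and (C) the group $G$ is connected. Let $\mathfrak m$ be the centralizer of $\mathfrak a$ in $\mathfrak k$. The space $L^{\mathfrak n}$ is a simple $(\mathfrak m\oplus\mathfrak a)$-module, and it generates $L$ over $\mathfrak k$. So evaluation at $\sigma$ is nonzero on it. Thus $L^{\mathfrak n}$ is a character $\lambda$ trivial on $\mathfrak m$.

Both $L^*$ and the twist of $L$ by $\operatorname{Ad}\sigma$ are then simple with lowest weight $-\lambda$, so they are isomorphic. Finally, $\operatorname{Ad}\sigma$ is inner, since $\sigma$ or $\sqrt{-1}\,\sigma$ lies in $G$. ∎

**Proposition 10.** *Every simple $G$-submodule $L\subset\mathbb C[X]$ equals $M_\alpha$ for a good hook partition $\alpha$.*

*Proof.* By Lemma 9, $L$ contains a nonzero $K$-invariant vector. Write it as $\rho(\Psi)$, where $\Psi=\sum a_\nu P_\nu$ is a sum over hook partitions. Choose $\alpha$ of maximal size $n$ with $a_\alpha\ne0$.

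The algebra $U(\mathfrak g)^G$ acts on $L$ by scalars. By (4), the span of the $P_\nu$ with $\nu$ a hook partition is stable under the $\bar D_g$. So Lemma 8(a),(c) show that $\Psi$ is a joint eigenvector. By Proposition 7, $\alpha$ is good.

By Lemma 8(b), the component of $\rho(\Psi)$ of weight $2n$ lies in $\bigoplus_{|\nu|=n}E_\nu^+$ and has nonzero projection to $E_\alpha^+$. These are nonisomorphic simple $\mathfrak g^H$-modules, so $L\supset E_\alpha^+$. Hence $L=M_\alpha$. ∎

## 5. Regularity implies sphericity

**Proposition 11.** *If $\alpha$ is a hook partition and $\mathcal J_\alpha$ has no pole at $t=0$, then $\eta(\operatorname{rad}\Delta_\alpha)=0$.*

In the proof, $G$ means the full group $GL(V)=GL(M|N)$ or $OSp(V)=OSp(M|2N)$, also in case (C). Parities of $G$-modules are normalized to agree with the action of the parity element of $G$.

Let $\mathcal B$ be Deligne's category for $G$ over $\mathcal O$. This is the additive Karoubi envelope of the Brauer category, oriented in case (A). We take the loop value to be the superdimension of $V$, deformed by $t$ as in Section 3. Define $\mathcal B_K$ in the same way for $K$. There is a restriction functor $\mathcal B\to\mathcal B_K$, given by $V\mapsto V_1\oplus V_2$.

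Hom spaces in both categories are free $\mathcal O$-modules of finite rank. Setting $t=0$ gives functors to $G$-modules and $K$-modules, which we denote by a bar. Morphisms defined over $\mathbb C(t)$ can also be specialized to the ordinary groups at almost all large integers $t$.

We use four known results.

- **(F1)** The category $\mathcal B\otimes\mathbb F$ is semisimple, and an indecomposable object of $\mathcal B$ becomes multiplicity-free in it. See [CW, §6] and [CH, §4], which rest on the decomposition numbers computed in [Mar] and [CD].
- **(F2)** The functor from $\mathcal B$ to $G$-modules is full. Modulo $t$, it is injective on the span of the diagrams with $k$ strands whenever $k<(M+1)(N+1)$. These are the fundamental theorems of invariant theory [BR], [LZ].
- **(F3)** The projective cover of a simple $G$-module is also its injective hull [Se].
- **(F4)** For $\mathfrak{gl}$ and $\mathfrak{osp}$, the Duflo–Serganova functor $DS_x=\ker x/\operatorname{im}x$ sends finite-dimensional simple modules to semisimple modules [HW], [GH]; see also [GHSS].

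*Proof of Proposition 11.* Put $n=|\alpha|$.

**Step 1: reduction to large rank.** Enlarge $V$ to $\tilde V=V\oplus V'$. Here $V'=V_1'\oplus V_2'$ has the same type as $V$, and both $V_i'$ have dimension $(2k|2k)$ with $k$ large. The numbers $d_1,d_2$ are unchanged, and hence so is $\mathcal J_\alpha$. Choose $\tilde W\supset W$ compatibly, so that $\Delta_\alpha\subset\tilde\Delta_\alpha$.

There is an odd $x\in\tilde{\mathfrak k}$ with $x^2=0$ that is zero on $V$ and acyclic on $V'$. Then $DS_x\tilde{\mathfrak g}=\mathfrak g$, and $x$ kills $\Delta_\alpha$. If $\tilde\eta$ factors through $\tilde L_\alpha$, then $\eta$ factors through the $\mathfrak g$-map $\Delta_\alpha\to DS_x\tilde L_\alpha$. By (F4), this map kills $\operatorname{rad}\Delta_\alpha$.

So it suffices to treat $\tilde V$. In the orthosymplectic cases, $\tilde\Delta_\alpha$ is generated by $E_\alpha^+$, which is fixed by a reflection of $V'$. Thus $\tilde\Delta_\alpha$ and its radical are stable under the full group. We now drop the tildes and assume $M+N\ge2n$.

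Let $S=\bigoplus_{k\le n}S^kE$, with its invariant bilinear form. We use the same letter for the corresponding self-dual object of $\mathcal B$. The subspace $\sigma E_\alpha^+$ generates $\Delta_\alpha$ and has $H$-weight $-2n$. The radical has no vector of weight $2n$. Therefore
$$\operatorname{rad}\Delta_\alpha\perp\Delta_\alpha.\tag{6}$$

**Step 2: the Jacobi function as a morphism.** Regard $\eta$ as a morphism $S\to\mathbf 1$ in $\mathcal B_K$. Over $\mathbb C(t)$, define two idempotent endomorphisms of $S$ in $\mathcal B$.

- Let $e$ be the projection onto the traceless part of $E_\alpha$. This is a self-dual simple object that occurs once in $S$, so $e^*=e$.
- Let $z$ be an idempotent generating the right ideal $\{a:\eta a=0\}$. At almost all large integers $t$, the image of $z$ is the space of polynomials in $S$ that vanish on $X_t$.

Substituting (2) in $\mathcal J_\alpha$ gives a morphism $\zeta:\mathbf 1\to S$ in $\mathcal B_K$. By hypothesis, **$\zeta$ is defined over $\mathcal O$**.

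The dual morphism $\eta^*:\mathbf 1\to S$ is a polynomial of degree $n$ in $\operatorname{str}(\sigma Y)$. On $X_t$ it is a nonzero constant times $\rho(p_1)^n$, plus lower terms. The coefficient of $P_\alpha$ in $p_1^n$ is nonzero. Hence there is $c\in\mathbb C^\times$, independent of $t$, such that $\zeta$ and $c\,e\eta^*$ agree on $X_t$. This holds for almost all large $t$, so
$$(1-z)(\zeta-c\,e\eta^*)=0.\tag{7}$$

**Step 3: a perfect pairing.** Suppose that $\eta(\operatorname{rad}\Delta_\alpha)\ne0$. Then the image of $\operatorname{rad}\Delta_\alpha$ in $\mathbb C[G/K]$ contains a simple submodule $L$. Let $P$ be its projective cover. We obtain a map
$$\bar\psi:P\to\operatorname{rad}\Delta_\alpha\subset S\qquad\text{with}\qquad\eta\bar\psi\ne0.$$
The module $L$ is self-dual by the proof of Lemma 9. So $P$ is self-dual by (F3).

Put $Q=S_{(N^M)}V\otimes S_{(N^M)}V^*$ for $GL$, and $Q=S_{((2N)^M)}V$ for $OSp$. These rectangular Schur modules are typical, hence projective over $GL(V)$, and restriction to $OSp(V)$ preserves projectivity. So $Q$ is a projective $G$-module. It has tensor degree $2MN$, and it has a nonzero invariant functional.

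Since $L$ is a subquotient of $S$, the projective module $Q\otimes L$ is a summand of $Q\otimes S$. It surjects onto $L$, so $P$ is a summand of $Q\otimes S$. By fullness, $P=\bar T$ for an indecomposable summand $T$ of the object $Q\otimes S$ of $\mathcal B$. An isomorphism $P\cong P^*$ and its inverse lift to $\mathcal B$. Since endomorphism rings of indecomposables are local, we get an isomorphism $\iota:T\to T^*$.

Put $\mathcal H=\operatorname{Hom}_{\mathcal B}(T,S)$ and $\mathcal H'=\operatorname{Hom}_{\mathcal B}(S,T)$. The diagrams involved have at most $MN+2n$ strands. So (F2) gives
$$\mathcal H/t\mathcal H=\operatorname{Hom}_G(P,S),\qquad\mathcal H'/t\mathcal H'=\operatorname{Hom}_G(S,P).$$

Choose a functional $\bar\tau$ on $\operatorname{End}_GP$ that is nonzero on the composite $P\to L\to P$. Composition followed by $\bar\tau$ gives a natural map
$$\operatorname{Hom}_G(-,P)\to\operatorname{Hom}_G(P,-)^*.$$
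Both functors are exact, and the map is bijective on simple modules. So it is always bijective.

Lift $\bar\tau$ to an $\mathcal O$-linear map $\tau:\operatorname{End}T\to\mathcal O$. Then $(\gamma,\psi)\mapsto\tau(\gamma\psi)$ is a perfect pairing $\mathcal H'\times\mathcal H\to\mathcal O$.

**Step 4: lifting $\bar\psi$.** The submodule $\mathcal Y=\{\gamma\in\mathcal H':\gamma e=0\}$ is saturated. Its annihilator is $\{\psi\in\mathcal H:e\psi=\psi\}$.

Let $\gamma\in\mathcal Y$. Over $\mathbb F$, its restriction to $E_\alpha$ factors through the contractions. So this restriction is an $\mathbb F$-combination of diagrams that contract two inputs. Diagrams form a basis, so the coefficients lie in $\mathcal O$. The tensors in $\Delta_\alpha$ are traceless, because those in $E_\alpha^+$ are. Therefore $\bar\gamma\bar\psi=0$.

Thus $\bar\psi$ annihilates $\mathcal Y/t\mathcal Y$. By perfectness, it lifts to some $\psi\in\mathcal H$ with $e\psi=\psi$. By (F1),
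$$e(\mathcal H\otimes\mathbb F)=\mathbb F\psi.\tag{8}$$
Also $\eta\psi$ is not divisible by $t$, since $\eta\bar\psi\ne0$.

**Step 5: the contradiction.** The submodule $\mathcal Z=\{\psi'\in\mathcal H:\eta\psi'=0\}$ is saturated, and $\psi\notin\mathcal Z+t\mathcal H$. So there is $\gamma\in\mathcal H'$ with
$$\tau(\gamma\mathcal Z)=0,\qquad\tau(\gamma\psi)=1.$$
Since $z\mathcal H\subset\mathcal Z\otimes\mathbb F$, perfectness gives $\gamma z=0$. By (7), $c\,\gamma e\eta^*=\gamma\zeta$, which is defined over $\mathcal O$. Taking duals, $\eta e\gamma^*\iota$ is defined over $\mathcal O$.

By (8), we have $e\gamma^*\iota=b\psi$ for some $b\in\mathbb F$. Then $b\,\eta\psi$ is defined over $\mathcal O$, while $\eta\psi$ is not divisible by $t$. Hence $b\in\mathcal O$.

Dualizing the equation $e\gamma^*\iota=b\psi$ and composing with $\psi$ gives
$$\iota^*\gamma\psi=b\,\psi^*\psi.$$
By (6), $\bar\psi^*\bar\psi=0$. So $\bar\gamma\bar\psi=0$, which contradicts $\tau(\gamma\psi)=1$. ∎

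**Proof of Theorem 1.** We return to the groups of §1.1. Proposition 6 gives (2)⇒(3). Proposition 11 and equation (1) give (3)⇒(1).

Suppose $L_\alpha$ is spherical. Since $X$ is connected, the image of $\Delta_\alpha$ in $\mathbb C[X]$ is $L_\alpha$. So $M_\alpha$ is the sum of the $G$-translates of $L_\alpha$, and it is semisimple. It is generated by its top $H$-weight space $E_\alpha^+$, which is simple over $\mathfrak g^H$. Hence $M_\alpha$ is simple. If $G$ is connected, or if some reflection fixes $W$, then $M_\alpha=L_\alpha$.

By Proposition 10, $M_\alpha=M_\beta$ for some good $\beta$. The modules $M_\alpha$ have pairwise nonisomorphic top weight spaces, so $\alpha=\beta$. This proves (1)⇒(2). The description of the simple submodules now follows from Proposition 10. ∎

## 6. Proof of Theorem 2

Let $G=GL(m|2n)$ and $K=OSp(m|2n)$. The projection $\mathfrak k_{\bar1}\to\mathfrak g_{-1}$ is bijective. So, as a $\mathfrak k$-module, the Kac module of highest weight $\lambda$ is induced from the simple $\mathfrak g_{\bar0}$-module of that weight, restricted to $\mathfrak k_{\bar0}$. By the classical Cartan–Helgason theorem, it has an invariant functional exactly when condition 1 holds.

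Hence condition 1 is necessary, and it is sufficient in the typical case $A\cap B=\emptyset$.

In the remaining cases, twist by a multiple of the supertrace so that $\lambda$ is integral and all $\lambda_i$ are even. Call an integral dominant weight *even* if all $\lambda_i$ are even and $\mu_{2j-1}=\mu_{2j}$ for all $j$. Put $\Phi(M)=\operatorname{Hom}_K(M,\mathbb C)$. The same induction shows that $\Phi(L(\lambda))\ne0$ if and only if $\lambda$ is even and $L(\lambda)$ is spherical.

**Weight diagrams.** Following [BS4], label each integer by
$$\vee\ \text{ on }A\cap B,\qquad\times\ \text{ on }A\setminus B,\qquad\circ\ \text{ on }B\setminus A,\qquad\wedge\ \text{ elsewhere}.$$
If $\lambda$ is even, both $B$ and $\mathbb Z\setminus A$ are tiled by dominoes. Superimposing the two tilings cuts the diagram into *pieces* of the forms
$$\times,\qquad\circ\circ,\qquad x\circ^{2k}x,\qquad x\circ^{2k+1}y,\qquad\text{where }\{x,y\}=\{\vee,\wedge\}.$$
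Far to the left, the cuts are the same for all even weights. Condition 2 says that there is no piece $\wedge\circ^{2k+1}\vee$. Call an even weight with this property *good*.

**Translation functors.** Let $V$ be the natural module and $d=m-2n$. Let $\Omega$ be the Casimir tensor of the supertrace form. Define $\mathcal F_iM$ to be the generalized $i$-eigenspace of $\Omega$ on $M\otimes V$, and $\mathcal E_iM$ to be the generalized $(-i-d)$-eigenspace on $M\otimes V^*$.

We use the following rules from [BS4, Lemma 2.4]. They describe $\mathcal F_iL(\lambda)$ in terms of the labels at $i$ and $i+1$.

- The patterns ${\times}x$ and $x{\circ}$ give the simple modules with patterns $x{\times}$ and ${\circ}x$. In these cases $\mathcal E_i\mathcal F_iL(\lambda)\cong L(\lambda)$.
- The pattern ${\wedge}{\vee}$ gives $0$.
- The pattern ${\vee}{\wedge}$ gives the simple module with pattern ${\circ}{\times}$.

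In the last case, every composition factor $L(\nu)$ of $\mathcal E_i\mathcal F_iL(\lambda)$ either has $\nu=\lambda$, or has $\nu$ obtained from $\lambda$ by exchanging one $\vee$ with one $\wedge$. Indeed, by [BS2, Theorem 4.11] and the equivalence in [BS4], joining the arcs at $i$ and $i+1$ in the cup diagram of $\nu$ must give the cup diagram of $\mathcal F_iL(\lambda)$. If $\nu\ne\lambda$, the two weights then differ only at the endpoints of these two arcs. There they are ${\vee}{\wedge}{\vee}{\wedge}$ and ${\vee}{\vee}{\wedge}{\wedge}$, or ${\vee}{\wedge}{\wedge}$ and ${\wedge}{\vee}{\wedge}$, in some order.

**Lemma 12.** $\Phi(\mathcal E_iM)\cong\Phi(\mathcal F_{i+1}M)$.

*Proof.* Identify $V^*$ with $V$ as a $K$-module. Write $\Omega=\Omega_{\mathfrak k}+\Omega_{\mathfrak p}$ according to $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The operators on $M\otimes V$ and $M\otimes V^*$ become $\Omega_{\mathfrak k}+\Omega_{\mathfrak p}$ and $\Omega_{\mathfrak k}-\Omega_{\mathfrak p}$.

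On $\Phi(M\otimes V)$, the operator $\Omega_{\mathfrak k}$ acts by minus the Casimir eigenvalue of $\mathfrak k$ on $V$, that is, by $(1-d)/2$. So the two operators sum to $1-d$ there. The eigenvalue $i+1$ of the first corresponds to the eigenvalue $-i-d$ of the second. ∎

Apply Lemma 12 to $M=\mathcal F_iL(\lambda)$. We find that $\Phi(L(\lambda))$ is unchanged by the local moves
$${\times}xx\leftrightarrow xx{\times},\qquad x{\circ}{\circ}\leftrightarrow{\circ}{\circ}x,\qquad{\vee}{\circ}{\wedge}\leftrightarrow{\circ}{\circ}{\times}.\tag{9}$$
We also find that $\Phi(L(\lambda))=0$ if the diagram contains ${\wedge}{\circ}{\vee}$.

**Necessity.** The second move shortens a piece $\wedge\circ^{2k+1}\vee$ to ${\wedge}{\circ}{\vee}$. So $\Phi(L(\lambda))\ne0$ implies that $\lambda$ is good.

**Sufficiency.** Let $\lambda$ be good. We use induction on the number of $\vee$'s. If there are none, $\lambda$ is typical and we are done.

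By the second move, we may assume that every piece is one of $\times$, ${\circ}{\circ}$, ${\vee}{\vee}$, ${\wedge}{\wedge}$ and ${\vee}{\circ}{\wedge}$. If the last of these occurs, the third move gives a good weight with fewer $\vee$'s, and induction applies.

Otherwise, use the first two moves to push the rightmost piece ${\vee}{\vee}$ to the right until it meets a piece ${\wedge}{\wedge}$. So we may assume that $\lambda$ has the pattern ${\vee}{\vee}{\wedge}{\wedge}$ at $i-1,\dots,i+2$.

Then $\mathcal F_{i+1}\mathcal F_iL(\lambda)$ is simple, with the pattern ${\vee}{\circ}{\wedge}{\times}$ at these sites. Its weight is good and has fewer $\vee$'s. By induction and Lemma 12, $\Phi(\mathcal E_i\mathcal F_iL(\lambda))\ne0$. So some composition factor $L(\nu)$ of $\mathcal E_i\mathcal F_iL(\lambda)$ has $\Phi(L(\nu))\ne0$. By necessity, $\nu$ is good.

The weights $\nu$ and $\lambda$ have the same $\times$'s and $\circ$'s. Their other sites are paired consecutively as the ends of pieces. The pairing is the same for both weights, because it is the same far to the left.

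In a good weight, a pair at odd distance has equal labels, and a pair at even distance has the labels $\vee,\wedge$ in that order. Exchanging one $\vee$ with one $\wedge$ cannot preserve these conditions. Hence $\nu=\lambda$, and $L(\lambda)$ is spherical. ∎
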